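\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\La}{\Lambda}
\newcommand{\bX}{\partial X}
\newcommand{\bY}{\partial Y}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Bes}{B^{\theta}_{p,p}}

\begin{document}

\title{A short proof of the trace theorem for Cantor sets and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract.}
Bj\"orn, Bj\"orn, Gill and Shanmugalingam identified the trace space of the
Sobolev space $\Np$ on a uniformized regular tree as a Besov space on the
boundary. We derive their theorem, for all $p\ge1$ and with the sharp exponent,
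from Jensen's inequality and one geometric series. We also give short proofs of
their correspondence between quasisymmetries and rough quasiisometries, with the
same sharp exponents, and of the resulting mapping theorem for Besov spaces.}

\bigskip
\noindent{\small\emph{Key words and phrases}: Besov space, Cantor set,
extension, Newtonian space, quasisymmetry, rough quasiisometry, trace, tree.}

\medskip
\noindent{\small Mathematics Subject Classification (2020):
Primary: 46E35; Secondary: 30L10, 46E36.}

\section{Introduction}

A Cantor set contains no curves along which to differentiate, but it bounds a
tree, where first-order calculus is available. Smoothness on the Cantor set can
therefore be measured in two ways: by mean oscillations over balls, or by the
energy of an extension to the tree. The main theorem of
Bj\"orn--Bj\"orn--Gill--Shanmugalingam~\cite[Theorem~6.5]{BBGS} says that the
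two agree. If the $K$-ary tree $X$ has length element $e^{-\eps|x|}\,d|x|$ and
measure $e^{-\beta|x|}\,d|x|$, then the trace space of $\Np(X)$ is $\Bes(\bX)$,
where
\[
   \theta=1-\frac{\beta-\log K}{p\eps}\in(0,1).
\]
We give a short self-contained proof. It includes the full ranges of exponents
and the norm estimates in \cite[Propositions~6.1 and~6.4]{BBGS}, see
Propositions~\ref{prop-trace} and~\ref{prop-ext} and Theorem~\ref{thm-main}.

In~\cite{BBGS}, the trace is estimated by inserting an auxiliary exponent, using
H\"older's inequality twice and rearranging multiple sums and integrals. The
extension part uses Lebesgue points and a $(p,p)$-Poincar\'e inequality, which
is prepared by two sections on the doubling property and the $1$-Poincar\'e
inequality. The two applications of H\"older's inequality remain in the version
for hyperbolic fillings by Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS}.
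Koskela--Wang~\cite{KW} allow more general weights and describe the traces by a
dyadic energy, whose equivalence with the Besov seminorm is then a separate
step, see also Wang~\cite{W}.

Closest in method is the recent work of Yang--Yuan--Zhao~\cite[Section~2]{YYZ}
on finite trees with arbitrary weights, for $1<p<\infty$. They reparametrize the
tree by an energy minimizer, write the energy as an average over rays, apply
Hardy's inequality, and extend by a moving average of conditional expectations.
Jiang--Luli~\cite{JL} obtain the same extension theorem from Hardy's and Doob's
inequalities. Both papers build on Fefferman--Klartag~\cite{FK}. We also average
over rays, but for exponential weights no minimizer, reparametrization, moving
average or maximal function is needed, and the infinite tree and $p=1$ can be
treated directly.

Our proof runs as follows. Let $a_n(\z)$ be the integral of the gradient over
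the $n$th edge of the ray ending at $\z$, and let $R_n=a_n+a_{n+1}+\dots$\,. The
energy dominates a weighted $L^p$-norm of the sequence $(a_n)$. The shift
$n\mapsto n+1$ is a strict contraction in this norm, so the energy also
dominates the norm of $(R_n)$. This one estimate gives the existence of the
trace, its $L^p$ bound, its Besov bound and the only Poincar\'e inequality that
is required, see Lemma~\ref{lem-key}. The simplification lies in this reduction,
while the ingredients are known. The operators are those of~\cite{BBGS}, the
majorant $R_0$ occurs in~\cite{KW}, summing shifts is the classical way of
proving Hardy's inequality with geometric weights, and after rescaling $(R_n)$
is a fractional Haj\l asz gradient as in Koskela--Yang--Zhou~\cite{KYZ}.

The proof of the trace theorem is complete at the end of
Section~\ref{sect-trace}. The last two sections treat the other principal
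results of~\cite{BBGS}, namely Theorems~8.2, 8.3 and~9.9 on quasisymmetric maps.
For the first two we keep the original constructions and shorten the
verifications. For the third, the eight preparatory lemmas in~\cite{BBGS}, among
them a Morse lemma, are replaced by Lemma~\ref{lem-tripod}. It expresses the
familiar fact that rough quasiisometries almost preserve centers of tripods, and
its proof is a variant of an argument in
Goldsborough--Zbinden~\cite[Lemma~2.8]{GZ}. For such correspondences beyond
trees, see Bonk--Schramm~\cite{BS} and Huang--Wang--Wang--Xu~\cite{HWWX}.
None of the cited results is used in our proofs.

\section{Notation and preliminaries}

All trees have a root $0$, and each vertex has a finite nonzero number of
children. Edges are intervals of unit length. We write $[x,y]$ for the geodesic
between two points, $|x-y|$ for its length, and $|x|=|x-0|$. The relation
$x\le y$ means that $x\in[0,y]$, and $x\wedge y$ is the largest common ancestor
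of $x$ and $y$. The parent of a vertex $x\ne0$ is $\hat x$.

Given $\eps>0$, the length element $ds=e^{-\eps|x|}\,d|x|$ defines a metric
$d_X$ on the tree $X$. The completion $\overline X$ is compact, and the points
of $\bX=\overline X\setminus X$ correspond to the geodesic rays from $0$. For
$\z\in\bX$ and $t\ge0$, let $\z_t$ be the point on that ray with $|\z_t|=t$, and
put $|\z|=\infty$. Integrating $ds$ gives
\begin{equation}\label{eq-metric}
  d_X(x,y)=\frac1\eps\bigl(2e^{-\eps|x\wedge y|}-e^{-\eps|x|}-e^{-\eps|y|}\bigr),
  \qquad x,y\in\overline X.
\end{equation}
In particular, $|x\wedge y|\in[0,\infty]$ depends continuously on $x$ and $y$.
For a vertex $x$, let $I_x=\{\z\in\bX:x\le\z\}$.

Suppose now that $X$ is \emph{$K$-ary}, i.e.\ every vertex has exactly $K\ge2$
children. Fix $1\le p<\infty$ and $\beta>\log K$. The tree carries the measure
$d\mu=e^{-\beta|x|}\,d|x|$, and $\bX$ carries the uniform probability measure
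$\nu$, for which $\nu(I_x)=K^{-|x|}$. The norm in $L^p(\bX,\nu)$ is denoted by
$\|\cdot\|_p$.

An \emph{upper gradient} of $U:X\to\mathbb R$ is a Borel function $g\ge0$ with
$|U(x)-U(y)|\le\int_{[x,y]}g\,ds$ for all $x,y\in X$. The \emph{Newtonian space}
$\Np(X)$ is defined by the norm
\[
  \|U\|_{\Np(X)}=\Bigl(\|U\|_{L^p(X)}^p+\inf_g\|g\|_{L^p(X)}^p\Bigr)^{1/p},
\]
where $g$ runs through the upper gradients of $U$. The \emph{trace} of $U$ is
\[
   \Tr U(\z)=\lim_{t\to\infty}U(\z_t),
\]
wherever the limit exists. For $\theta>0$, the \emph{Besov space} $\Bes(\bX)$ is
defined by the norm $\|u\|_p+\|u\|_{\Bes}$, where, with open balls $B(\z,r)$ in
$\bX$,
\begin{equation}\label{eq-besov}
  \|u\|_{\Bes}^p=\int_0^\infty\int_{\bX}\frac1{\nu(B(\z,r))}\int_{B(\z,r)}
  |u(\z)-u(\xi)|^p\,d\nu(\xi)\,d\nu(\z)\,\frac{dr}{r^{1+\theta p}}.
\end{equation}
These are the definitions used in~\cite{BBGS}. The constants implicit in
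$\lesssim$ and $\simeq$ depend only on the fixed parameters.

\section{The two norms along geodesic rays}\label{sect-rays}

\emph{Throughout Sections~\ref{sect-rays} and~\ref{sect-trace}, the tree $X$ is
$K$-ary, and}
\[
   \gamma=\beta-\log K>0,\qquad \theta_0=1-\frac{\gamma}{p\eps}.
\]

For noninteger $t>0$, the point $\z_t$ is uniformly distributed over the
$K^{\lceil t\rceil}$ points at level $t$. Since $K^{\lceil t\rceil}\simeq K^t$,
every Borel function $h\ge0$ on $X$ satisfies
\begin{equation}\label{eq-polar}
  \int_X h\,d\mu\simeq\int_0^\infty e^{-\gamma t}\int_{\bX}h(\z_t)\,d\nu(\z)\,dt.
\end{equation}

For a sequence $h=(h_n)_{n=0}^\infty$ of measurable functions on $\bX$ and
$\theta\in\mathbb R$, let
\[
   [h]_\theta=\biggl(\sum_{n=0}^\infty e^{\eps\theta pn}\|h_n\|_p^p\biggr)^{1/p}.
\]
This is a weighted $L^p$-norm, and it increases with $\theta$. To $u\in L^p(\bX)$
and to a Borel function $g\ge0$ on $X$ we attach the sequences $\omega=\omega(u)$
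and $a=a(g)$ given by
\[
  \omega_n(\z)=\biggl(\frac1{\nu(I_{\z_n})}\int_{I_{\z_n}}
      |u(\z)-u(\xi)|^p\,d\nu(\xi)\biggr)^{1/p},
  \qquad
  a_n(\z)=\int_{[\z_n,\z_{n+1}]}g\,ds.
\]

\begin{lem}\label{lem-norms}
\textup{(a)} If $\theta>0$, then $\|u\|_{\Bes}\simeq[\omega(u)]_\theta$.

\textup{(b)} We have $[a(g)]_{\theta_0}\lesssim\|g\|_{L^p(X)}$. The two sides
are comparable if $g$ is constant on each open edge.
\end{lem}

\begin{proof}
(a) Let $r_n=2e^{-\eps n}/\eps$ for $n\ge0$, and $r_{-1}=\infty$.
By~\eqref{eq-metric}, $B(\z,r)=I_{\z_n}$ when $r_n<r<r_{n-1}$. The contribution
of these $r$ to~\eqref{eq-besov} is thus
\[
  \|\omega_n\|_p^p\int_{r_n}^{r_{n-1}}\frac{dr}{r^{1+\theta p}}
  \simeq e^{\eps\theta pn}\|\omega_n\|_p^p.
\]

(b) As $\eps\theta_0p-\eps p=-\gamma$, Jensen's inequality gives
\[
  e^{\eps\theta_0pn}a_n(\z)^p
  \simeq e^{-\gamma n}\biggl(\int_n^{n+1}g(\z_t)\,dt\biggr)^p
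  \le e^{-\gamma n}\int_n^{n+1}g(\z_t)^p\,dt,
\]
with equality in the last step if $g$ is constant on the edge. Integrate over
$\z$, sum over $n$ and use~\eqref{eq-polar}.
\end{proof}

\section{Traces and extensions on regular trees}\label{sect-trace}

Both halves of the trace theorem rest on the next lemma.

\begin{lem}\label{lem-key}
Let $\theta>0$, let $g$ be an upper gradient of $U$, and suppose that $a=a(g)$
satisfies $[a]_\theta<\infty$. Then $u=\Tr U$ exists $\nu$-a.e., and
\[
  \|u\|_{\Bes}+\|u-U(0)\|_p+\|U-U(0)\|_{L^p(X)}\lesssim[a]_\theta.
\]
\end{lem}

Note that $g$ is here integrable on every edge, so that $U$ is continuous.

\begin{proof}
Let $R_n=\sum_{k=0}^\infty a_{n+k}$. The shifted sequence $(a_{n+k})_{n=0}^\infty$
has norm at most $e^{-\eps\theta k}[a]_\theta$. Hence, by the triangle inequality,
\begin{equation}\label{eq-shift}
   \|R_0\|_p\le[R]_\theta\le\sum_{k=0}^\infty e^{-\eps\theta k}[a]_\theta
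   =\frac{[a]_\theta}{1-e^{-\eps\theta}}.
\end{equation}
In particular, for a.e.\ $\z$ the series $R_0(\z)$ converges and its tails
$R_n(\z)$ tend to $0$. Since
\begin{equation}\label{eq-tail}
   |U(\z_t)-U(\z_n)|\le R_n(\z)\quad\text{for }t\ge n,
\end{equation}
the limit $u(\z)$ exists for these $\z$, and $|u(\z)-U(\z_n)|\le R_n(\z)$.

Taking $n=0$ gives $\|u-U(0)\|_p\le\|R_0\|_p$. Likewise,
$\|U-U(0)\|_{L^p(X)}\lesssim\|R_0\|_p$ by \eqref{eq-tail} and~\eqref{eq-polar},
because $\gamma>0$. Finally, for almost all $\z$ and $\xi$ with $\z_n=\xi_n$,
\[
   |u(\z)-u(\xi)|\le R_n(\z)+R_n(\xi).
\]
Take $L^p$-norms with respect to the measure $d\nu(\xi)\,d\nu(\z)/\nu(I_{\z_n})$
on the set of such pairs. Both of its marginals equal $\nu$, so
$\|\omega_n(u)\|_p\le2\|R_n\|_p$. Thus $\|u\|_{\Bes}\lesssim[R]_\theta$ by
Lemma~\ref{lem-norms}\,(a), and \eqref{eq-shift} bounds all three terms.
\end{proof}

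\begin{prop}\label{prop-trace}
If $0<\theta\le\theta_0$, then $\Tr:\Np(X)\to\Bes(\bX)$ is a bounded linear
operator. For $U\in\Np(X)$ and each upper gradient $g\in L^p(X)$ of $U$,
\[
  \|\Tr U\|_p\le|U(0)|+C\|g\|_{L^p(X)}
  \quad\text{and}\quad
  \|\Tr U\|_{\Bes}\lesssim\|g\|_{L^p(X)}.
\]
If $U$ extends continuously to $\overline X$, e.g.\ if $U$ is Lipschitz, then
$\Tr U=U|_{\bX}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-norms}\,(b),
$[a(g)]_\theta\le[a(g)]_{\theta_0}\lesssim\|g\|_{L^p(X)}$.
Lemma~\ref{lem-key} now gives the existence of $\Tr U$ and the two estimates. It
also gives
\[
  |U(0)|\lesssim\|U\|_{L^p(X)}+\|U-U(0)\|_{L^p(X)}
  \lesssim\|U\|_{L^p(X)}+\|g\|_{L^p(X)},
\]
so $\Tr$ is bounded. Linearity and the last claim follow from the definition
of~$\Tr$.
\end{proof}

For $u\in L^p(\bX)$, let $\Ext u$ be the function on $X$ whose value at each
vertex $x$ is the mean of $u$ over $I_x$, and which is linear with respect to
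$d_X$ on each edge. The absolute value of the slope of an edgewise linear
function is an upper gradient.

\begin{prop}\label{prop-ext}
If $\theta\ge\theta_0$ and $\theta>0$, then $\Ext:\Bes(\bX)\to\Np(X)$ is a
bounded linear operator, and $\Ext u$ has an upper gradient $g$ with
$\|g\|_{L^p(X)}\lesssim\|u\|_{\Bes}$. Moreover, $\Tr(\Ext u)=u$ holds
$\nu$-a.e., and everywhere if $u$ is continuous.
\end{prop}

\begin{proof}
Let $U=\Ext u$, let $g$ be its absolute slope, and put $u_n(\z)=U(\z_n)$.
By Jensen's inequality, $|u-u_n|\le\omega_n$. Hence
$a_n=|u_{n+1}-u_n|\le\omega_n+\omega_{n+1}$, and Lemma~\ref{lem-norms} yields
\begin{equation}\label{eq-ext}
  \|g\|_{L^p(X)}\simeq[a]_{\theta_0}\le[a]_\theta\le2[\omega]_\theta
  \simeq\|u\|_{\Bes}.
\end{equation}
As $|U(0)|\le\|u\|_p$, Lemma~\ref{lem-key} shows that
$\|U\|_{L^p(X)}\lesssim\|u\|_p+\|u\|_{\Bes}$ and that $\Tr U$ exists a.e.
Since $u_n\to\Tr U$ a.e.\ and $\|u-u_n\|_p\le\|\omega_n\|_p\to0$, we get
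$\Tr U=u$ a.e. If $u$ is continuous, then $u_n\to u$ everywhere, and so
$U(\z_t)\to u(\z)$ for every $\z$.
\end{proof}

With $\theta=\theta_0$ both propositions apply, so that $\Ext$ is a bounded
right inverse of the bounded operator $\Tr$. This proves
\cite[Theorem~6.5]{BBGS}.

\begin{thm}\label{thm-main}
Let $X$ be a $K$-ary tree, $K\ge2$, and let $\eps>0$, $\beta>\log K$ and
$1\le p<\infty$ be such that $\theta=1-(\beta-\log K)/(p\eps)>0$. Then $\Tr$
maps $\Np(X)$ onto $\Bes(\bX)$, it has a bounded linear right inverse, and
\[
  \|u\|_p+\|u\|_{\Bes}\simeq\inf\{\|U\|_{\Np(X)}:\Tr U=u\ \nu\text{-a.e.}\}.
\]
\end{thm}

The condition $\theta>0$ is implicit in~\cite{BBGS}, where Besov spaces are only
defined for positive exponents.

\begin{remark}
Regularity entered only through~\eqref{eq-polar}. Take any tree, any Borel
probability measure $\nu$ with full support on $\bX$ and any $\gamma>0$, and let
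$d\mu(z)=\nu(I_x)e^{-\gamma|z|}\,d|z|$ on the edge $[\hat x,x]$. Then
\eqref{eq-polar} is an equality. Both propositions therefore remain true, with
constants depending only on $p$, $\eps$, $\gamma$ and $\theta$, even if the
degrees are unbounded or $\nu$ is not doubling.
\end{remark}

\section{From quasisymmetries to rough quasiisometries, and maps between Besov
spaces}\label{sect-qs}

\emph{From now on, $X$ and $Y$ are trees, not necessarily regular, whose metrics
have exponents $\eps_X$ and $\eps_Y$. The positive numbers $\alpha_j$ and $L_j$
are related by}
\[
   L_j=\frac{\alpha_j\eps_X}{\eps_Y},\qquad j=1,2.
\]

A \emph{rough quasiisometry} is a map $F$ from the vertices of $X$ to those of
$Y$ such that
\begin{equation}\label{eq-qi}
  L_1|x_1-x_2|-\La\le|F(x_1)-F(x_2)|\le L_2|x_1-x_2|+\La
\end{equation}
for all $x_1$ and $x_2$, and such that all of $Y$ is within bounded
$|\cdot-\cdot|$-distance of the image. Given $A>0$, let $\eta(t)=At^{\alpha_1}$
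for $t\le1$ and $\eta(t)=At^{\alpha_2}$ for $t\ge1$. A homeomorphism
$f:\bX\to\bY$ is \emph{$\eta$-quasisymmetric} if
\[
  \frac{d_Y(f(\z),f(\chi))}{d_Y(f(\z),f(\xi))}
  \le\eta\biggl(\frac{d_X(\z,\chi)}{d_X(\z,\xi)}\biggr)
  \quad\text{whenever }\xi,\chi\ne\z.
\]
As in Hughes--Mart\'\i nez-P\'erez--Mor\'on~\cite[Section~4]{HMM}, we take
logarithms. By~\eqref{eq-metric}, the condition is equivalent to
\begin{equation}\label{eq-qs}
  |f(\z)\wedge f(\xi)|-|f(\z)\wedge f(\chi)|
  \le\psi(|\z\wedge\xi|-|\z\wedge\chi|)+c,
\end{equation}
where $c=(\log A)/\eps_Y$ and $\psi$ is the increasing function with
$\psi(k)=L_1k$ for $k\le0$ and $\psi(k)=L_2k$ for $k\ge0$.

The next result is \cite[Theorem~8.2]{BBGS}.

\begin{thm}\label{thm-qs-qi}
Suppose that all vertices of $X$ and $Y$ have at least two children, and let
$f:\bX\to\bY$ be $\eta$-quasisymmetric. Then there is a rough quasiisometry $F$
satisfying~\eqref{eq-qi} with $\La=2(\log A)/\eps_Y$, such that
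$F(\z_n)\to f(\z)$ for all $\z\in\bX$ and every point of $Y$ is within distance
$L_2+\La$ of the image of $F$.
\end{thm}

\begin{proof}
Taking $\xi=\chi$ in~\eqref{eq-qs} shows that $\La=2c\ge0$. Let $F(x)$ be the
largest common ancestor of the set $f(I_x)$. Then $F$ preserves the order,
$F(0)=0$, and
\begin{equation}\label{eq-min}
  |F(x)|=\min_{\chi\in I_x\setminus\{\z\}}|f(\z)\wedge f(\chi)|
  \quad\text{for every }\z\in I_x.
\end{equation}
Given vertices $x_1$ and $x_2$, put $x=x_1\wedge x_2$ and $y=F(x_1)\wedge F(x_2)$.

First choose $\z$ and $\xi$ with $\z\wedge\xi=x_1$, and let $\chi\in I_x$ attain
the minimum in~\eqref{eq-min}. As $|\z\wedge\chi|\ge|x|$, we get
from~\eqref{eq-qs} that
\[
  |F(x_1)-F(x)|\le|f(\z)\wedge f(\xi)|-|f(\z)\wedge f(\chi)|\le L_2|x_1-x|+c.
\]
Next choose instead $\z\in I_{x_1}$ and $\xi\in I_{x_2}$ with $\z\wedge\xi=x$,
and let $\chi\in I_{x_1}$ attain the minimum for $x_1$. As
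$|\z\wedge\chi|\ge|x_1|$, we get
\[
  -|F(x_1)-y|\le|f(\z)\wedge f(\xi)|-|f(\z)\wedge f(\chi)|\le-L_1|x_1-x|+c.
\]
Both choices are possible because every vertex has at least two children. Adding
each estimate to its counterpart for $x_2$ proves~\eqref{eq-qi}.

It follows that the vertices $F(\z_n)$ run from $0$ to $f(\z)$ along a ray, in
steps of length at most $L_2+\La$. Since $f$ is onto, these rays cover $Y$.
\end{proof}

This leads to \cite[Theorem~8.3]{BBGS}, with the same operator $f_\#$. The
assumption $\theta_X,\theta_Y<1$ made there is not needed.

\begin{thm}
Let $X$ be $K_X$-ary and $Y$ be $K_Y$-ary, and put $Q_X=(\log K_X)/\eps_X$ and
$Q_Y=(\log K_Y)/\eps_Y$. Let $f:\bX\to\bY$ be $\eta$-quasisymmetric, and let
$p\ge1$ and $\theta_X,\theta_Y>0$ satisfy
\[
  \theta_X-\frac{Q_X}p\le\alpha_j\biggl(\theta_Y-\frac{Q_Y}p\biggr),
\]
where $j=1$ if $\theta_Y\ge Q_Y/p$, and $j=2$ otherwise. Then $f$ induces a
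bounded linear map $f_\#:B^{\theta_Y}_{p,p}(\bY)\to B^{\theta_X}_{p,p}(\bX)$
with $f_\#u=u\circ f$ for continuous $u$.
\end{thm}

\begin{proof}
Let $F$ be the map just constructed. Put $s_X=\eps_X(p\theta_X-Q_X)$, and define
$s_Y$ in the same way. The hypothesis reads $s_X\le L_js_Y$, so \eqref{eq-qi}
with $x_2=0$ gives $s_X|x|\le s_Y|F(x)|+|s_Y|\La$.

Let $U=\Ext u$, and let $V$ be the edgewise linear function on $X$ which equals
$U\circ F$ at the vertices. Denote their absolute slopes by $g_U$ and $g_V$. The
geodesic $[F(\hat x),F(x)]$ has at most $M=L_2+\La$ edges, and so each vertex $y$
on it satisfies $e^{s_X|x|}\lesssim e^{s_Y|y|}$. A given $y$ arises from
boundedly many $x$, since any two of them are within distance $(2M+\La)/L_1$ of
each other. Summing over vertices, we obtain
\begin{align*}
  [a(g_V)]_{\theta_X}^p
  &\simeq\sum_{x\ne0}e^{s_X|x|}|V(x)-V(\hat x)|^p
  \lesssim\sum_{x\ne0}\ \sum_{F(\hat x)<y\le F(x)}e^{s_Y|y|}|U(y)-U(\hat y)|^p\\
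  &\lesssim\sum_{y\ne0}e^{s_Y|y|}|U(y)-U(\hat y)|^p
  \simeq[a(g_U)]_{\theta_Y}^p\lesssim\|u\|_{B^{\theta_Y}_{p,p}}^p.
\end{align*}
The last step is the second half of~\eqref{eq-ext}, which does not involve
$\beta$. Also $|V(0)|=|U(0)|\le\|u\|_p$. By Lemma~\ref{lem-key},
$f_\#u:=\Tr V$ defines a bounded linear map. For continuous $u$ we have
$V(\z_n)=U(F(\z_n))\to u(f(\z))$.
\end{proof}

\section{From rough quasiisometries to quasisymmetries}

\emph{We keep the notation of Section~\ref{sect-qs}. Vertices with only one
child are allowed.}

\begin{lem}\label{lem-tripod}
Let $F:X\to Y$ be continuous, with $F(0)=0$, and let \eqref{eq-qi} hold for all
points of $X$. Then for all $x_1,x_2\in X$, the point $y=F(x_1)\wedge F(x_2)$
satisfies
\[
   |F(x_1\wedge x_2)-y|\le D:=\frac{L_2\La}{L_1}+\La.
\]
\end{lem}

\begin{proof}
Put $x_0=0$ and $x=x_1\wedge x_2$, and consider the three legs $[x,x_i]$,
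$i=0,1,2$. Any two of them form a geodesic $[x_i,x_j]$. Its image is a path, and
so contains $[F(x_i),F(x_j)]$, which contains $y$. Hence at most one leg misses
$F^{-1}(y)$, and there are points $v$ and $w$ on two different legs with
$F(v)=F(w)=y$. By~\eqref{eq-qi}, $|x-v|\le|v-w|\le\La/L_1$, and thus
$|F(x)-F(v)|\le D$.
\end{proof}

We can now prove the converse of Theorem~\ref{thm-qs-qi}, which is
\cite[Theorem~9.9]{BBGS}.

\begin{thm}
Let $F$ be a rough quasiisometry from $X$ to $Y$ satisfying~\eqref{eq-qi}. Then
$f(\z)=\lim_{n\to\infty}F(\z_n)$ defines a homeomorphism $f:\bX\to\bY$, which is
$\eta$-quasisymmetric with $\alpha_j=L_j\eps_Y/\eps_X$ and some $A>0$.
\end{thm}

\begin{proof}
Redefine $F(0)=0$, and map each edge at constant speed onto the geodesic between
the images of its end points. After increasing $\La$, but without changing $L_1$
and $L_2$, we are in the situation of Lemma~\ref{lem-tripod}. For $x\le z$ it
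shows that $|F(x)\wedge F(z)|\ge|F(x)|-D$. Consequently,
\begin{gather}
  d_Y(F(x),F(z))\lesssim e^{-\eps_Y|F(x)|},\label{eq-cauchy}\\
  |F(z)-F(x)|-2D\le|F(z)|-|F(x)|\le|F(z)-F(x)|.\label{eq-levels}
\end{gather}

Since $|F(x)|\ge L_1|x|-\La$, it follows from~\eqref{eq-cauchy} that $F(\z_n)$
converges to a point $f(\z)\in\bY$, and that
$d_Y(F(x),f(\z))\lesssim e^{-\eps_Y|F(x)|}$ for $\z\in I_x$. This makes $f$
continuous. It also shows that $f(\bX)$ is dense, because $Y$ is within bounded
distance of the image of $F$, so that each point of $\bY$ is a limit of vertices
of the form $F(x)$. By compactness, $f$ is onto.

For $\z\ne\xi$, apply Lemma~\ref{lem-tripod} to $\z_n$ and $\xi_n$ and let
$n\to\infty$. This gives
\begin{equation}\label{eq-branch}
   \bigl||f(\z)\wedge f(\xi)|-|F(\z\wedge\xi)|\bigr|\le D.
\end{equation}
In particular, $f$ is injective, and hence a homeomorphism. Finally, if
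$\xi,\chi\ne\z$, then $\z\wedge\xi$ and $\z\wedge\chi$ lie on a common ray.
Whichever of them comes first, \eqref{eq-levels} and~\eqref{eq-qi} yield
\[
  |F(\z\wedge\xi)|-|F(\z\wedge\chi)|
  \le\psi(|\z\wedge\xi|-|\z\wedge\chi|)+\La+2D.
\]
Together with~\eqref{eq-branch}, this is~\eqref{eq-qs} with $c=\La+4D$.
\end{proof}

\end{document}
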